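\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Gibbs}{\mathfrak{R}_{n,\theta}}
\newcommand{\toexp}{\overset{\mathrm{exp}}{\longrightarrow}}

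\title{A short proof of the weak laws for Gibbs measures\\ with multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bhattacharya, Deb and Mukherjee on the local fields of a Gibbs measure with a multilinear Hamiltonian and possibly unbounded spins. We view a spin configuration as a step function in a weakly compact subset of $L^p$. A Chernoff bound and a finite cover show that it is weakly close to a maximizer of the mean-field problem, and the local field map turns weak closeness into closeness in norm. No large deviation principle for empirical measures is needed. The proof yields convergence in $L^1$ with exponentially small error probability, and it allows the endpoint of the integrability condition. We also recover the limiting free energy, the criteria for replica-symmetry, and the universal weak law for contrasts.
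\end{abstract}

\noindent\textit{MSC2020 subject classifications.} Primary 82B20; secondary 60F10, 05C80.

\section{Introduction}

Let $\mu$ be a non-degenerate probability measure on $\R$, and let $H$ be a simple graph on $[v]=\{1,\ldots,v\}$ with maximum degree $\Delta\ge1$. For each $n$ let $Q_n$ be a symmetric $n\times n$ matrix with zero diagonal. For $\bx\in\R^n$ put
\[
\mathbb U_n(\bx):=\frac1{n^v}\sum_{i_1,\ldots,i_v\ \mathrm{distinct}}\ \prod_{a=1}^v x_{i_a}\prod_{\{a,b\}\in E(H)}Q_n(i_a,i_b).
\]
The free energy and the Gibbs measure at $\theta\in\R$ are
\[
Z_n(\theta):=\frac1n\log\E_{\mu^{\otimes n}}e^{n\theta\mathbb U_n(\bX)},\qquad
\frac{d\Gibbs}{d\mu^{\otimes n}}(\bx):=e^{n\theta\mathbb U_n(\bx)-nZ_n(\theta)}.
\]
For spins in $\{-1,1\}$, a single edge $H$ gives the Ising model, and $Q_n(i,j)=\one\{i\ne j\}$ gives the $v$-spin Curie--Weiss model.

Bhattacharya, Deb and Mukherjee \cite{BDM} study this model when $Q_n$ converges in cut norm. They state two main results: criteria for replica-symmetry \cite[Theorem 1.2]{BDM}, and a weak law for the local fields \cite[Theorem 1.4]{BDM}. The second is the harder one, and their other weak laws are derived from it.

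\medskip
\noindent\textbf{Our Contributions:}

(a) We give a short proof of the weak law for the local fields, in a stronger form (Theorem \ref{thm:fields}). The limiting free energy, which \cite{BDM} imports from \cite{LDP}, comes out of the same argument (Proposition \ref{prop:free}). No result of either paper is used.

(b) We prove the replica-symmetry criteria without differentiating the entropy, and correct a sign condition in their statement (Theorem \ref{thm:rs} and Example \ref{ex:sign}).

(c) We obtain a weak law for linear statistics that does not require replica-symmetry. It contains the universal weak law for contrasts (Theorem \ref{thm:linear}).

\subsection{Main results}

Integrals with no stated measure are Lebesgue integrals over the unit cube of the appropriate dimension, and $|A|$ is the Lebesgue measure of $A$.

\begin{defn}[Step functions and cut norm]
We identify $\bx\in\R^n$ with the function $u\mapsto x_{\lceil nu\rceil}$ on $(0,1]$. Thus $\|\bx\|_p^p=n^{-1}\sum_i|x_i|^p$. Likewise $W_n(u_1,u_2):=Q_n(\lceil nu_1\rceil,\lceil nu_2\rceil)$. The cut norm of $w\in L^1([0,1]^2)$ is $\|w\|_\square:=\sup_{S,T}|\int_{S\times T}w|$, with $S,T\subseteq[0,1]$ measurable.
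\end{defn}

Throughout we work under the hypotheses of \cite[Proposition 1.1]{BDM}. That is, there are $p\in[v,\infty]$ and $q>1$ with $\frac1p+\frac1q\le1$, and a symmetric $W\in L^1([0,1]^2)$, such that
\begin{equation}\label{eq:hyp}
\E_\mu e^{\lambda|X|^p}<\infty\ \text{ for all }\lambda>0,\qquad
\|W_n-W\|_\square\to0,\qquad
\sup_n\|W_n\|_{q\Delta}<\infty .
\end{equation}
For $p=\infty$ the first condition means that $\mu$ has compact support.

\begin{defn}[Exponential tilting]
Let $\alpha(s):=\log\E_\mu e^{sX}$. Then $\alpha'$ is an increasing bijection from $\R$ onto an open interval $\cN$. For $t=\alpha'(s)$ let $\nu_t(dx):=e^{sx-\alpha(s)}\mu(dx)$, and for a finite endpoint $t$ of $\cN$ let $\nu_t:=\delta_t$. In both cases $\nu_t$ has mean $t$. With $D$ the Kullback--Leibler divergence, set
\[
I(t):=D(\nu_t\|\mu)\ \text{ for }t\in\cl(\cN),\qquad I(t):=\infty\ \text{ otherwise}.
\]
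This is the function $\gamma\circ\beta$ of \cite{BDM}. For measurable $f:[0,1]\to\cl(\cN)$, let $\Xi(f)$ be the law of $(U,V)$, where $U$ is uniform on $[0,1]$ and $V$ has conditional law $\nu_{f(U)}$.
\end{defn}

\begin{defn}[Mean-field problem]
Let
\[
J(u_1,\ldots,u_v):=\Sym[W](u_1,\ldots,u_v):=\frac1{v!}\sum_{\sigma\in S_v}\prod_{\{a,b\}\in E(H)}W(u_{\sigma(a)},u_{\sigma(b)}).
\]
For $f\in L^p[0,1]$ define the energy and the field of $f$ by
\begin{equation}\label{eq:GM}
G(f):=\int J(u_1,\ldots,u_v)\prod_{a=1}^vf(u_a)\,du_a,\qquad
M(f)(u):=v\int J(u,u_2,\ldots,u_v)\prod_{a=2}^vf(u_a)\,du_a .
\end{equation}
Finally, set
\[
\Phi(f):=\theta G(f)-\int I(f),\qquad Z(\theta):=\sup_{f\in L^p}\Phi(f),\qquad F_\theta:=\{f\in L^p:\Phi(f)=Z(\theta)\}.
\]
\end{defn}

The integrals in \eqref{eq:GM} converge by Lemma \ref{lem:stab} (i) below. The following proposition is due to \cite[Theorem 1.6]{LDP}. We prove it again because its proof does most of the work for the weak laws.

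\begin{prop}\label{prop:free}
We have $\sup_nZ_n(\theta)<\infty$ and $Z_n(\theta)\to Z(\theta)\in\R$. Moreover $F_\theta$ is non-empty.
\end{prop}

\subsubsection{Replica-symmetry}

Let $\cT(u):=\int J(u,u_2,\ldots,u_v)\,du_2\cdots du_v$. Following \cite{BDM}, call $\mu$ \emph{stochastically non-negative} if $t\in\cN$ and $I(t)\le I(-t)$ whenever $t>0$ and $-t\in\cN$.

\begin{thm}[Replica-symmetry]\label{thm:rs}
The function $\cT$ is finite a.e., and the following hold.

(i) Every $f\in F_\theta$ satisfies $f=\alpha'(\theta M(f))$ a.e.

(ii) If $\theta\neq0$ and $\cT$ is not a.e.\ constant, then $F_\theta$ contains no non-zero constant.

(iii) Suppose that $\cT$ is a.e.\ constant and $\theta J>0$ a.e. If $v$ is even or $\mu$ is stochastically non-negative, then every $f\in F_\theta$ is a.e.\ constant.
\end{thm}

Part (iii) is stated in \cite[Theorem 1.2]{BDM} with the hypothesis $\theta W>0$. This implies $\theta J>0$, except when $\theta<0$ and $H$ has an even number of edges. In that case the conclusion can fail.

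\begin{ex}[The sign condition]\label{ex:sign}
Let $H$ be the path with two edges, $\mu=\frac12(\delta_0+\delta_1)$, $\theta<-1$ and $\eta=1/|\theta|$. Let $W=-\eta$ on $[0,\frac12]^2\cup(\frac12,1]^2$ and $W=\eta-2$ elsewhere. Then $\theta W>0$, $\cT\equiv1$, and $\mu$ is stochastically non-negative. As $\theta\to-\infty$,
\[
\max_{t\in[0,1]}\{\theta t^3-I(t)\}\to-\log2,\qquad
\Phi\big(\tfrac12\one_{[0,1/2]}\big)=\frac{\theta\eta^2}{64}-\frac{\log 2}2\to-\frac{\log2}2 .
\]
So no constant is a maximizer once $|\theta|$ is large.
\end{ex}

\subsubsection{Weak laws and tail bounds}

Let $\bX\sim\Gibbs$. We write $Y_n\toexp0$ if $\limsup_n n^{-1}\log\Gibbs(|Y_n|\ge\vep)<0$ for every $\vep>0$. This implies convergence in probability.

\begin{defn}[Local fields]
The local field at site $i$ is $m_i:=n\,\partial_i\mathbb U_n(\bX)$, so that $\E[X_i\mid X_j,\,j\ne i]=\alpha'(\theta m_i)$. Put $\bfm:=(m_1,\ldots,m_n)$ and $\mathfrak L_n(\bfm):=n^{-1}\sum_i\delta_{(i/n,m_i)}$. Let $\widetilde{\mathcal M}_p$ be the set of laws of pairs $(U,V)$ with $U$ uniform on $[0,1]$ and $V\in L^p$. For $\nu\in\widetilde{\mathcal M}_p$ and independent pairs $(U_a,V_a)\sim\nu$, set
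\[
\vartheta_{W,\nu}(u):=v\,\E\Big[J(U_1,\ldots,U_v)\prod_{a=2}^vV_a\,\Big|\,U_1=u\Big].
\]
\end{defn}

We now state the main theorem. Here $d_\ell$ is the bounded Lipschitz metric.

\begin{thm}\label{thm:fields}
(i) For each $\nu\in\widetilde{\mathcal M}_p$ the function $\vartheta_{W,\nu}$ is well defined a.e. If $f\in F_\theta$, then $\Xi(f)\in\widetilde{\mathcal M}_p$ and $\vartheta_{W,\Xi(f)}=M(f)$.

(ii) We have
\begin{equation}\label{eq:main}
\inf_{f\in F_\theta}\Big\{\|\bfm-M(f)\|_1+|\mathbb U_n(\bX)-G(f)|\Big\}\toexp0 .
\end{equation}
In particular, with $\mathfrak B_\theta:=\{\mathrm{Law}(U,\vartheta_{W,\nu}(U)):\nu\in\Xi(F_\theta)\}$,
\begin{equation}\label{eq:weak}
d_\ell(\mathfrak L_n(\bfm),\mathfrak B_\theta)\toexp0 .
\end{equation}
\end{thm}

This contains \cite[Theorem 1.4]{BDM}, which gives part (i) and convergence in probability in \eqref{eq:weak} when $\frac1p+\frac1q<1$. The next two results recover \cite[Corollary 1.6 and Theorem 1.7]{BDM}.

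\begin{cor}\label{cor:means}
For $0<r<p$ we have $\inf_{f\in F_\theta}\int|\alpha'(\theta\bfm)-f|^r\toexp0$.
\end{cor}

\begin{thm}\label{thm:linear}
Let $\bc=\bc^{(n)}\in\R^n$ be deterministic, with $\sum_i|c_i|^r=O(n)$ for some $r>1$ such that $\frac1p+\frac1r\le1$.

(i) We have $\inf_{f\in F_\theta}|\int\bc\,(\bX-f)|\toexp0$.

(ii) Suppose that $\theta\ge0$, that $W>0$ and $\cT=1$ a.e., and that $v$ is even or $\mu$ is stochastically non-negative. Then the set $\mathcal A_\theta$ of maximizers of $\theta t^v-I(t)$ over $\cN$ is finite and non-empty. If $n^{-1}\sum_ic_i\to c_0$, then
\[
\min_{t\in\mathcal A_\theta}\Big|\frac1n\sum_{i=1}^nc_iX_i-c_0t\Big|\toexp0,\qquad
\min_{t\in\mathcal A_\theta}\Big|\frac1n\sum_{i=1}^nX_im_i-vt^v\Big|\toexp0 .
\]
\end{thm}

The case $c_0=0$ is the universal weak law for contrasts. The sign of $\theta$ is left implicit in \cite[Theorem 1.7]{BDM}, where it enters through the replica-symmetry criterion.

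\subsection{Connections to previous literature}

The proof of \cite[Theorem 1.4]{BDM} works with the empirical measure of the pairs $(i/n,X_i)$. It takes the limit of that measure, a tail bound and a counting lemma from the large deviation paper \cite{LDP}. It then transfers the limit to the local fields through a stability lemma for a map between spaces of measures \cite[Lemma 2.5]{BDM}, proved with two truncations and the method of moments. The law for contrasts needs a further second moment computation \cite[Lemma 2.10]{BDM}. We keep only the tail bound and the counting lemma, and prove both directly. The limit of the empirical measure of the spins, the explicit bounds in \cite[Theorem 1.5]{BDM} and the examples in \cite[Section 1.2]{BDM} are neither used nor revisited.

Our tools are classical. Treating spins as a step function in a weak topology goes back at least to Eisele and Ellis \cite{EE}, for pair interactions on a circle. For the present model, a weak law for linear functionals of the step function is deduced from the large deviation principle in \cite[Theorem 1.6 (iii)]{LDP}. Our upper bound is the textbook covering argument for compact sets \cite[Section 4.5]{DZ}, and our lower bound is the usual mean-field inequality. Lemma \ref{lem:stab} (iii) adapts the counting lemma for $L^p$ graphons of Borgs, Chayes, Cohn and Zhao \cite[Section 8]{BCCZ}. Compactness of the map $M$ plays the role of the low-complexity gradient condition of \cite{CD,Austin}. The proofs of Theorem \ref{thm:rs} (ii), (iii) and of the finiteness of $\mathcal A_\theta$ follow the ideas of \cite{BDM}.

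Among recent works, \cite{MBDM} obtains a large deviation principle and the free energy for general tensors with finitely many spin values, and \cite{MSW} develops a mean-field theory for cubic tensors with bounded spins. We know of no proof of the local field theorem in its full generality other than that of \cite{BDM}.

\subsection{Proof overview and future scope}

The proof of Theorem \ref{thm:fields} rests on three observations. First, $\bX$ lies in a weakly compact set $\cK\subset L^p$ outside an event of exponentially small probability. Second, each $f\in\cK\setminus F_\theta$ has a weak neighborhood of exponentially small probability, by Chernoff's bound. Hence $\bX$ is weakly close to $F_\theta$. Third, $\bfm$ is uniformly close to $M(\bX)$ on $\cK$, and $M$ is continuous from the weak topology to the norm topology. Multilinearity is what makes the weak topology sufficient: for a step kernel $J$, the field $M(f)$ depends only on finitely many averages of $f$.

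The use of compactness leaves the exponential rates unspecified. Finding explicit rates would require quantitative information about $\Phi$ near $F_\theta$.

\subsection{Outline of the paper}

Section \ref{sec:main} states two lemmas and derives all the results from them. The lemma on kernels is proved in Section \ref{sec:lemma}, and the elementary facts about $\mu$ in Appendix \ref{sec:app}.

\section{Proof of Main Results}\label{sec:main}

We may assume that
\[
p<\infty\qquad\text{and}\qquad\tfrac1p+\tfrac1q=1 .
\]
Indeed, if $p=\infty$ then the hypotheses hold for every large finite $p$. This change affects neither $Z(\theta)$ nor $F_\theta$, because the bounded interval $\cl(\cN)$ contains $\{I<\infty\}$. That interval also supports every $\nu_t$, so $\Xi(F_\theta)\subseteq\widetilde{\mathcal M}_\infty$. Once $p$ is finite, lowering $q$ to $p/(p-1)$ preserves \eqref{eq:hyp}.

We write $Z=Z(\theta)$, and $C$ denotes constants independent of $n$. We will use the entropy inequality, a consequence of Jensen's inequality: for probability measures $P,P'$ and a function $\phi$ that is $P$-integrable or non-negative,
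\begin{equation}\label{eq:entropy}
\E_P\,\phi\le D(P\|P')+\log\E_{P'}e^{\phi}.
\end{equation}

\begin{lmm}\label{lem:base}
(i) The function $I$ is convex, and $st-I(t)\le\alpha(s)$ with equality if and only if $t=\alpha'(s)$. For $f\in L^1$ we have $\int I(f)=\sup_{h\in L^\infty}\int(hf-\alpha(h))$.

(ii) We have $|\alpha(s)|+|\alpha'(s)|^p\le C(1+|s|^q)$ for all $s\in\R$.

(iii) There is a convex $\psi:\R\to[0,\infty)$, vanishing on $[-1,1]$, such that $\psi(t)/|t|^p\to\infty$ as $|t|\to\infty$ and $\E_\mu e^{\psi(X)}\le2$. It satisfies $\psi(t)\le\E_{\nu_t}\psi\le I(t)+\log2$ for $t\in\cl(\cN)$.
\end{lmm}

For $R>0$ let
\[
\cK_R:=\Big\{f\in L^p:\int\psi(f)\le R\Big\},
\]
equipped with the weak topology of $L^p$. This set is bounded, convex, and norm closed by Fatou's lemma, so it is weakly compact. The growth of $\psi$ also gives uniform integrability:
\begin{equation}\label{eq:ui}
\zeta(L):=\sup_{f\in\cK_R}\int|f|^p\,\one\{|f|>L\}\to0\qquad\text{as }L\to\infty .
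\end{equation}

Let $J_n$ equal $\Sym[W_n]$ where $\lceil nu_1\rceil,\ldots,\lceil nu_v\rceil$ are distinct, and $0$ elsewhere. Define $G_n$ and $M_n$ by \eqref{eq:GM} with $J_n$ in place of $J$. Then
\[
\mathbb U_n(\bx)=G_n(\bx),\qquad \bfm=M_n(\bX).
\]

\begin{lmm}\label{lem:stab}
(i) The kernels $J$ and $J_n$ are uniformly bounded in $L^q$. For $f\in L^p$,
\[
|G(f)|+|G_n(f)|\le C\|f\|_p^v,\qquad \|M(f)\|_q+\|M_n(f)\|_q\le C\|f\|_p^{v-1}.
\]

(ii) For every $R$, the maps $G:\cK_R\to\R$ and $M:\cK_R\to(L^q,\|\cdot\|_q)$ are continuous.

(iii) For every $R$, we have $\sup_{f\in\cK_R}\{|G_n(f)-G(f)|+\|M_n(f)-M(f)\|_1\}\to0$.
\end{lmm}

\subsection{Proofs of Proposition \ref{prop:free} and Theorem \ref{thm:rs}}

\begin{proof}[Proof of Proposition \ref{prop:free}]
For sets $A_n\subseteq L^p$, which may or may not depend on $n$, put
\[
z_n(A_n):=\E_{\mu^{\otimes n}}\big[e^{n\theta G_n(\bX)}\one\{\bX\in A_n\}\big],\qquad
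\Lambda(A_n):=\limsup_{n\to\infty}\frac1n\log z_n(A_n).
\]
The value of $\Lambda$ on a union of a fixed number of sets is the largest of its values on them.

\medskip
\noindent\emph{Step 1: a compact set.} Since $v\le p$, Lemma \ref{lem:stab} (i) and the growth of $\psi$ give a constant $C_1$ such that $\theta G(f)$ and $\theta G_n(f)$ are both at most $C_1+\frac12\int\psi(f)$. In particular
\[
e^{n\theta G_n(\bx)}\le e^{nC_1-\frac n2\int\psi(\bx)}\prod_{i=1}^ne^{\psi(x_i)}.
\]
With $C_2:=C_1+\log2$, Lemma \ref{lem:base} (iii) now gives
\[
Z_n(\theta)\le C_2,\qquad \Lambda(\cK_R^c)\le C_2-\frac R2,\qquad \Phi(f)\le C_2-\frac12\int\psi(f).
\]
So $Z\le C_2$. Testing the constant $\alpha'(0)$ shows that $Z>-\infty$. Fix $R$ with $C_2-R/2<Z$, and write $\cK:=\cK_R$ from now on. Then
\begin{equation}\label{eq:K}
F_\theta\subseteq\cK,\qquad\Lambda(\cK^c)<Z .
\end{equation}

\noindent\emph{Step 2: the lower bound.} Let $f\in L^p$ satisfy $\int I(f)<\infty$, and let $\mathbf t_n=(t_1,\ldots,t_n)$ be its averages over the intervals $(\frac{i-1}n,\frac in]$. Then $\mathbf t_n\to f$ in $L^p$, and $\int I(\mathbf t_n)\le\int I(f)$ by Jensen's inequality. By Lemma \ref{lem:base} (iii), $f$ and all the $\mathbf t_n$ lie in one set $\cK_{R'}$. Hence $G_n(\mathbf t_n)\to G(f)$ by Lemma \ref{lem:stab}. Under $P=\bigotimes_i\nu_{t_i}$, multilinearity gives $\E_PG_n(\bX)=G_n(\mathbf t_n)$, and $D(P\|\mu^{\otimes n})=n\int I(\mathbf t_n)$. So \eqref{eq:entropy} yields $Z_n(\theta)\ge\theta G_n(\mathbf t_n)-\int I(f)$. Therefore $\liminf_nZ_n(\theta)\ge Z$.

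\medskip
\noindent\emph{Step 3: the upper bound.} For $h\in L^q$ and $b\in\R$ set
\[
\Phi_h(g):=\theta G(g)-\int\big(hg-\alpha(h)\big),\qquad O(h,b):=\{g\in\cK:\Phi_h(g)<b\}.
\]
By Lemma \ref{lem:base}, $\Phi_h$ is finite and $\Phi=\inf_h\Phi_h$. By Lemma \ref{lem:stab} (ii), $O(h,b)$ is open in $\cK$. Let $\delta_n:=|\theta|\sup_{\cK}|G_n-G|$, which tends to $0$. For $\bx\in O(h,b)$ we have
\[
\theta G_n(\bx)\le b+\delta_n+\int h\bx-\int\alpha(h).
\]
If $h_i$ is the average of $h$ over $(\frac{i-1}n,\frac in]$, then $\E_{\mu^{\otimes n}}e^{n\int h\bX}=e^{\sum_i\alpha(h_i)}\le e^{n\int\alpha(h)}$ by Jensen's inequality. Consequently
\begin{equation}\label{eq:chernoff}
z_n(O(h,b))\le e^{n(b+\delta_n)}\qquad\text{for all }n,\ h\text{ and }b .
\end{equation}
Suppose $\cC\subseteq\cK$ is closed and $\Phi<b$ on $\cC$. The sets $O(h,b')$ with $h\in L^q$ and $b'<b$ cover $\cC$, so finitely many of them do. Thus \eqref{eq:chernoff} gives
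\begin{equation}\label{eq:cover}
\Lambda(\cC)<b\qquad\text{whenever $\cC\subseteq\cK$ is closed and $\Phi<b$ on $\cC$.}
\end{equation}

Take $\cC=\cK$ and any $b>Z$. Together with \eqref{eq:K} this shows $\limsup_nZ_n(\theta)\le Z$, so $Z_n(\theta)\to Z$. If $F_\theta$ were empty we could take $b=Z$ and obtain $\limsup_nZ_n(\theta)<Z$, contradicting Step 2.
\end{proof}

Since $\Gibbs(\bX\in A_n)=z_n(A_n)e^{-nZ_n(\theta)}$, the proposition and \eqref{eq:K} show that
\begin{equation}\label{eq:rare}
\Lambda(A_n\cap\cK)<Z\quad\Longrightarrow\quad\limsup_{n\to\infty}\frac1n\log\Gibbs(\bX\in A_n)<0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rs}]
The function $\cT=M(1)/v$ lies in $L^q$, so it is finite a.e.

\emph{(i)} Let $h:=\theta M(f)$ and $S:=\{|h|\le L\}$. Put $g:=\alpha'(h)$ on $S$ and $g:=f$ off $S$. Then $g\in L^p$ and $\int I(g)<\infty$. As $s\downarrow0$, the symmetry of $J$ and the convexity of $I$ give
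\[
0\ge\Phi(f+s(g-f))-\Phi(f)\ge s\int_S\Big[\big(hg-I(g)\big)-\big(hf-I(f)\big)\Big]-O(s^2).
\]
So the integral is at most $0$. By Lemma \ref{lem:base} (i), its integrand is non-negative and vanishes only where $f=\alpha'(h)$. Hence $f=\alpha'(h)$ a.e.\ on $S$. Now let $L\to\infty$.

\emph{(ii)} If a constant $t\ne0$ lies in $F_\theta$, then $t=\alpha'(\theta vt^{v-1}\cT)$ a.e. Since $\alpha'$ is injective and $\theta\neq0$, the function $\cT$ is a.e.\ constant.

\emph{(iii)} Write $\theta\cT\equiv\tau$, so that $\Phi(t)=\tau t^v-I(t)$ for constants $t$. For $t\in\cN$ we have $\tau|t|^v-I(t)\le Z$. Indeed, the left side equals $\Phi(t)$ if $v$ is even or $t\ge0$, and is at most $\Phi(|t|)$ otherwise. Let $f\in F_\theta$, which takes values in $\cN$ by part (i). Integrating the inequality
\begin{equation}\label{eq:amgm}
\prod_{a=1}^vf(u_a)\le\frac1v\sum_{a=1}^v|f(u_a)|^v
\end{equation}
against $\theta J$ gives $Z=\Phi(f)\le\int(\tau|f|^v-I(f))\le Z$. As $\theta J>0$, equality holds a.e.\ in \eqref{eq:amgm}. Thus $|f|$ is a.e.\ constant and $\prod_af(u_a)\ge0$ a.e. If $f$ took both signs on sets of positive measure, choosing exactly one negative factor would contradict the latter. So $f$ is a.e.\ constant.
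\end{proof}

\subsection{Proof of Theorem \ref{thm:fields}}

\emph{(i)} For $\nu\in\widetilde{\mathcal M}_p$, H\"older's inequality gives
\[
\E\Big|J(U_1,\ldots,U_v)\prod_{a=2}^vV_a\Big|\le\|J\|_q\,(\E|V_1|^p)^{(v-1)/p}<\infty,
\]
so $\vartheta_{W,\nu}$ is defined a.e. Let $f\in F_\theta$ and $(U,V)\sim\Xi(f)$. By Lemma \ref{lem:base} (iii), $\E\psi(V)\le\int I(f)+\log2<\infty$, so $V\in L^p$. Since $\E[V\mid U]=f(U)$, we get $\vartheta_{W,\Xi(f)}=M(f)$.

\emph{(ii)} Fix $\vep>0$ and let
\[
\cC:=\bigcap_{f\in F_\theta}\Big\{g\in\cK:\|M(g)-M(f)\|_1+|G(g)-G(f)|\ge\vep/2\Big\}.
\]
This set is closed by Lemma \ref{lem:stab} (ii), and it is disjoint from $F_\theta$. Hence $\Lambda(\cC)<Z$ by \eqref{eq:cover}. By Lemma \ref{lem:stab} (iii), for large $n$ every configuration in $\cK$ for which the infimum in \eqref{eq:main} is at least $\vep$ belongs to $\cC$. Now \eqref{eq:rare} proves \eqref{eq:main}.

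Finally, $\mathfrak L_n(\bfm)$ is the law of $(\lceil nU\rceil/n,\bfm(U))$ for uniform $U$. Coupling this pair with $(U,M(f)(U))$ gives
\[
d_\ell(\mathfrak L_n(\bfm),\mathfrak B_\theta)\le\frac1n+\inf_{f\in F_\theta}\|\bfm-M(f)\|_1,
\]
which proves \eqref{eq:weak}.\qed

\subsection{Proofs of Corollary \ref{cor:means} and Theorem \ref{thm:linear}}

\begin{proof}[Proof of Corollary \ref{cor:means}]
We may assume $r\ge1$. Let $\bX\in\cK$ and $f\in F_\theta\subseteq\cK$. Then $\bfm$ and $M(f)$ are uniformly bounded in $L^q$. By Lemma \ref{lem:base} (ii), $\alpha'(\theta\bfm)$ and $f=\alpha'(\theta M(f))$ are uniformly bounded in $L^p$. The set where $|\bfm|$ or $|M(f)|$ exceeds $L$ has measure at most $C/L$. Use H\"older's inequality on this set. Off it, use that $s\mapsto\alpha'(\theta s)$ is bounded and Lipschitz on $[-L,L]$. This gives
\[
\int|\alpha'(\theta\bfm)-f|^r\le CL^{-(1-r/p)}+C_L\|\bfm-M(f)\|_1,
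\]
where only $C_L$ depends on $L$. Take $L$ large and apply \eqref{eq:main}. The event $\bX\notin\cK$ is exponentially unlikely by \eqref{eq:rare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
\emph{(i)} Fix $\vep>0$. Since $r\ge q$, we have $\|\bc\|_q\le C$, and $\{|\bc|>L\}$ has measure at most $C/L$. By \eqref{eq:ui} we can fix $L$ so that $\bar\bc:=\bc\,\one\{|\bc|\le L\}$ satisfies
\[
\Big|\int(\bc-\bar\bc)(g-f)\Big|\le\|\bc\|_q\,\big\|(g-f)\one\{|\bc|>L\}\big\|_p\le\frac\vep2
\]
for all $n$ and all $f,g\in\cK$. Let $A_n$ be the set of $g\in\cK$ such that $|\int\bar\bc\,(g-f)|\ge\vep/2$ for every $f\in F_\theta$. By \eqref{eq:rare} and compactness, it suffices to give each $f\in\cK$ a neighborhood $O$, independent of $n$, with $\Lambda(A_n\cap O)<Z$. If $f\notin F_\theta$, then some $O(h,b)$ with $b<Z$ will do.

If $f\in F_\theta$, put $h:=\theta M(f)\in L^q$. Then $f=\alpha'(h)$, so $\Phi_h(f)=\Phi(f)=Z$. The function $y\mapsto\alpha(h+y)-\alpha(h)-yf$ is convex and non-negative. Hence for $s>0$,
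\[
\int\big[\alpha(h\pm s\bar\bc)-\alpha(h)\mp s\bar\bc f\big]\le\rho(s):=\int\big[\alpha(h+sL)+\alpha(h-sL)-2\alpha(h)\big].
\]
The last integrand is integrable, and after division by $s$ it decreases to $0$ as $s\downarrow0$. So we can fix $s>0$ with $\rho(s)\le s\vep/8$. Let $O:=O(h,Z+s\vep/8)$, which contains $f$. For $g\in A_n\cap O$, choose the sign with $\pm\int\bar\bc\,(g-f)\ge\vep/2$. Then
\[
\Phi_{h\pm s\bar\bc}(g)\le\Phi_h(g)\mp s\int\bar\bc\,(g-f)+\rho(s)<Z-\frac{s\vep}4 .
\]
Thus $A_n\cap O$ is covered by the two sets $O(h\pm s\bar\bc,Z-s\vep/4)$. The bound \eqref{eq:chernoff} is uniform in $h$, so $\Lambda(A_n\cap O)\le Z-s\vep/4$.

\emph{(ii)} All elements of $F_\theta$ are constants in $\cN$. This follows from Theorem \ref{thm:rs} (i) if $\theta=0$, and from parts (i) and (iii) if $\theta>0$. Hence $F_\theta=\mathcal A_\theta$, and this set is bounded by \eqref{eq:K}. Its points are zeros of the real analytic function $t-\alpha'(\theta vt^{v-1})$ on $\R$. If that function vanished identically, then $\cN=\R$ and $I'(t)=(\alpha')^{-1}(t)=\theta vt^{v-1}$, which would force $\mathcal A_\theta=\R$. So $\mathcal A_\theta$ is finite.

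The first limit now follows from part (i). The second follows from \eqref{eq:main}, because $n^{-1}\sum_iX_im_i=v\,\mathbb U_n(\bX)$ and $G(t)=t^v$.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:lemma}

We use the generalized H\"older inequality \cite{Finner} in the following form. If for each edge $e=\{a,b\}$ of $H$ the function $w_e$ on $[0,1]^v$ depends only on $(u_a,u_b)$, then
\begin{equation}\label{eq:finner}
\Big\|\prod_{e\in E(H)}w_e\Big\|_q\le\prod_{e\in E(H)}\|w_e\|_{q\Delta}.
\end{equation}
It follows by integrating out one variable at a time, and applying H\"older's inequality to the at most $\Delta$ factors that contain that variable.

\begin{proof}[Proof of Lemma \ref{lem:stab}]
\emph{(i)} A subsequence of $W_n$ converges weakly in $L^{q\Delta}$. Its limit has the same integral as $W$ over every rectangle, so $W\in L^{q\Delta}$. Now \eqref{eq:finner} bounds $J$ and $J_n$ in $L^q$. For any kernel $J'\in L^q([0,1]^v)$, let $G_{J'}$ and $M_{J'}$ be the maps defined by \eqref{eq:GM}. H\"older's inequality gives
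\begin{equation}\label{eq:holder}
|G_{J'}(f)|\le\|J'\|_q\|f\|_p^v,\qquad\|M_{J'}(f)\|_q\le v\|J'\|_q\|f\|_p^{v-1}.
\end{equation}

\emph{(ii)} If $J'$ is the indicator of a box $B_1\times\cdots\times B_v$, then
\[
G_{J'}(f)=\prod_{a=1}^v\int_{B_a}f,\qquad M_{J'}(f)=v\,\one_{B_1}\prod_{a=2}^v\int_{B_a}f,
\]
and both maps have the stated continuity. Linear combinations of such indicators are dense in $L^q$. By \eqref{eq:holder}, $G$ and $M$ are therefore uniform limits of continuous maps on the bounded set $\cK_R$.

\emph{(iii)} Let $\Pi$ range over the products $f_1(u_1)\cdots f_v(u_v)$ with all $f_a\in\cK_R$. It suffices to prove
\begin{equation}\label{eq:count}
\sup_\Pi\Big|\int(J_n-J)\,\Pi\Big|\to0 .
\end{equation}
Indeed, taking every $f_a=f$ gives the claim for $G_n$. Replacing $f_1$ by the sign of $M_n(f)-M(f)$ gives the claim for $M_n$. This sign lies in $\cK_R$ because $\psi$ vanishes on $[-1,1]$.

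With $\zeta$ as in \eqref{eq:ui}, we have $\int_A|\Pi|^p\le L^{pv}|A|+C\zeta(L)$ for every measurable $A\subseteq[0,1]^v$ and every $L>0$. So
\[
\omega(\delta):=\sup_{\Pi,\ |A|\le\delta}\|\Pi\,\one_A\|_p\to0\qquad\text{as }\delta\to0 .
\]
If each $w_e$ is one of $W_n$, $W$, $W_n-W$, evaluated at the variables of $e$, then \eqref{eq:finner} gives
\begin{equation}\label{eq:small}
\int_A\Big|\Pi\prod_ew_e\Big|\le C\omega(|A|).
\end{equation}

The kernels $J_n$ and $\Sym[W_n]$ differ on a set of measure at most $v^2/n$. By \eqref{eq:small} we may thus replace $J_n$ with $\Sym[W_n]$ in \eqref{eq:count}. Change $W_n$ into $W$ one edge at a time. After relabeling the variables, we are left with a bounded number of integrals $\int\Pi\prod_ew_e$, in which $w_{e_0}=W_n-W$ for one edge $e_0=\{a,b\}$ and every other $w_e$ is $W_n$ or $W$.

Consider the $k:=v+|E(H)|-1$ factors other than $w_{e_0}$, and let $A$ be the set where one of them exceeds $L$ in absolute value. Markov's inequality gives $|A|\le C/L$, and \eqref{eq:small} bounds the integral over $A$. Integrating over $A^c$ amounts to replacing each such factor $y$ by $y\one\{|y|\le L\}$. Fix all variables except $u_a$ and $u_b$. Since $H$ is simple, the product of the truncated factors has the form $\phi(u_a)\chi(u_b)$ with $\|\phi\|_\infty\|\chi\|_\infty\le L^k$. Decomposing the positive and negative parts of $\phi$ and $\chi$ into level sets gives
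\[
\Big|\int(W_n-W)(u_a,u_b)\,\phi(u_a)\chi(u_b)\,du_a\,du_b\Big|\le4L^k\|W_n-W\|_\square .
\]
Altogether,
\[
\Big|\int\Pi\prod_ew_e\Big|\le C\omega(C/L)+4L^k\|W_n-W\|_\square,
\]
uniformly in $\Pi$. Let $n\to\infty$ and then $L\to\infty$ to obtain \eqref{eq:count}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:base}}\label{sec:app}

\emph{(i)} We first check the standard identity
\begin{equation}\label{eq:legendre}
I(t)=\sup_{s\in\R}\{st-\alpha(s)\}.
\end{equation}
For $t\in\cN$ the supremum is attained where $\alpha'(s)=t$, and its value is $D(\nu_t\|\mu)$. If $t_+:=\sup\cN$ is finite, it is the right endpoint of the support of $\mu$. As $s\to\infty$, the quantity $st_+-\alpha(s)=-\log\E_\mu e^{s(X-t_+)}$ then increases to $-\log\mu(\{t_+\})=I(t_+)$. For $t>t_+$ and $s>0$ we have $st-\alpha(s)\ge s(t-t_+)$, so the supremum is infinite. The left endpoint is treated in the same way.

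By \eqref{eq:legendre}, $I$ is convex and $st-I(t)\le\alpha(s)$. Equality means that $s$ attains the supremum, that is, $t=\alpha'(s)$. The inequality gives $\int(hf-\alpha(h))\le\int I(f)$ for bounded $h$. Conversely, list the rationals as $s_1=0,s_2,\ldots$, and let $h_k(u)$ be the first of $s_1,\ldots,s_k$ that maximizes $sf(u)-\alpha(s)$ among them. Then $0\le h_kf-\alpha(h_k)\uparrow I(f)$, and monotone convergence applies.

\emph{(ii)} The inequalities of Jensen and Young give
\[
s\alpha'(0)\le\alpha(s)\le\frac{|s|^q}q+\log\E_\mu e^{|X|^p/p}.
\]
By convexity, $\alpha'(s)$ lies between the left and right difference quotients of $\alpha$ at $s$ with step $1+|s|$. Hence $|\alpha'(s)|\le C(1+|s|)^{q-1}$, and $(q-1)p=q$.

\emph{(iii)} This is a construction of de la Vall\'ee Poussin type. By \eqref{eq:hyp} and dominated convergence, choose $1\le a_1\le a_2\le\cdots$ tending to infinity with $\E_\mu\exp(2^k(|X|^p-a_k)_+)\le2$ for each $k$. Set
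\[
\psi(t):=\sum_{k\ge1}(|t|^p-a_k)_+ .
\]
This function is finite and convex, and it vanishes on $[-1,1]$. It is at least $k(|t|^p-a_k)$ for every $k$, so $\psi(t)/|t|^p\to\infty$. Convexity of the exponential gives
\[
\E_\mu e^{\psi(X)}\le\sum_{k\ge1}2^{-k}\,\E_\mu\exp\big(2^k(|X|^p-a_k)_+\big)\le2 .
\]
Finally, $\psi(t)\le\E_{\nu_t}\psi$ by Jensen's inequality, and $\E_{\nu_t}\psi\le I(t)+\log2$ by \eqref{eq:entropy}.\qed

\end{document}
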